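\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsmath,amssymb,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\bigskip}

\begin{document}

\title{A short proof of the Cheeger bounds for distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen, Markowsky and Qiao conjectured that the Cheeger constant of a distance-regular graph is at most $\lambda_1$, the smallest positive Laplacian eigenvalue. They established this for the principal infinite families, the strongly regular graphs, several classes of diameter 3, and nearly all graphs of valency 3 or 4. We give a short proof of all these results. Apart from the dense strongly regular graphs and ten small graphs, every case follows from one of two elementary facts: a $k$-regular graph with more than $2k$ vertices has Cheeger constant at most $\frac12$, and the conjecture holds whenever $\lambda_1$ has an eigenvector with entries $0,\pm1$. The argument also settles the case of Shilla graphs.
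\end{abstract}

\section{Introduction}

Let $G$ be a connected $k$-regular graph on $v\geq 2$ vertices. For a set $S$ of vertices, let $E[S,S^c]$ count the edges with exactly one end in $S$. The {\it Cheeger constant} of $G$ is
\[
h_G=\min\Big\{\frac{E[S,S^c]}{k|S|} : 0<|S|\leq \frac v2\Big\}.
\]
The smallest positive eigenvalue $\lambda_1$ of the normalized Laplacian always satisfies $\frac{\lambda_1}{2}\leq h_G$ (see \cite{chung}). Koolen, Markowsky and Qiao \cite{kmq} proposed that for distance-regular graphs this estimate is correct to within a factor of two.

\medskip\noindent{\bf Conjecture (\cite{kmq}).} {\it If $G$ is distance-regular, then $h_G\leq\lambda_1$.}\medskip

Long polygons have to be excluded, since the $9$-gon has $h_G=\frac14>\lambda_1$. We do not prove the conjecture in general. Our purpose is to give a simple proof of the following theorem, which collects all the cases obtained in \cite{kmq}.

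\begin{theorem}\label{main}
A distance-regular graph $G$ satisfies $h_G\leq\lambda_1$ in each of the following cases.
\begin{itemize}
\item[(a)] $G$ is a Hamming, Johnson, Doob, odd or doubled odd graph, or a halved, folded or folded halved cube.
\item[(b)] $G$ is a Grassmann, twisted Grassmann, dual polar, Hemmeter, half dual polar or Ustimenko graph, or a bilinear, alternating, quadratic or Hermitian forms graph.
\item[(c)] $G$ is a doubled Grassmann graph over a field of order $q\geq4$, or the incidence graph of a $GQ(q,q)$ with $q\geq7$ or of a $GH(q,q)$ with $q\geq11$.
\item[(d)] $G$ is strongly regular.
\item[(e)] $G$ has diameter $3$ and is bipartite, antipodal or Shilla.
\item[(f)] $G$ has valency $3$ or $4$, and is neither the flag graph of $GH(2,2)$ nor the incidence graph of a $GH(3,3)$.
\end{itemize}
\end{theorem}

Part (e) goes slightly further than \cite{kmq}, where Shilla graphs are treated under an additional size condition and the general case is posed as a problem.

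The proof in \cite{kmq} constructs a subgraph for each infinite family in turn. For strongly regular graphs it uses interlacing and the classification of those with smallest eigenvalue $-2$, and for antipodal graphs it uses an inductive construction followed by a case analysis. Our observation is that every graph in (b)--(e) has $\lambda_1\geq\frac12$, while an exchange of two vertices shows that $h_G\leq\frac12$ for every regular graph that is not too dense. The graphs in (a) are handled by an eigenvector. From the literature we need only standard eigenvalue formulas and, for (f), the list of graphs of valency 3 and 4 with their usual descriptions.

Both tools have precedents. A random half of the vertices gives $h_G\leq\lceil v/2\rceil/(v-1)$ (see \cite{mohar}), which is slightly too weak here, and Alon \cite{alon} proved $h_G\leq\frac12-\frac{c}{\sqrt k}$ when $v$ is large in terms of $k$. For bipartite graphs, the bound $\frac12$ appears in \cite[Lemma 7]{kmq}, with an error term when $4\nmid v$. Exchanging vertices across a bisection is a standard device, as in \cite{kl}. Eigenvectors with entries $\pm1$ are used to compute isoperimetric constants in \cite[Section 12]{nica}, and Abiad et al.\ \cite{abiad} obtain exact values in a related way from tight sets.

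Section \ref{drg} fixes notation. Section \ref{fam} contains the two main lemmas and parts (a)--(c), and Sections \ref{srg}, \ref{three} and \ref{small} contain parts (d), (e) and (f).

\section{Distance-regular graphs}\label{drg}

We follow the notation of \cite{bcn}. Write $D$ for the diameter of $G$ and $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$. The graph is {\it distance-regular} if each $y\in\Gamma_i(x)$ has $c_i$, $a_i$ and $b_i$ neighbors in $\Gamma_{i-1}(x)$, $\Gamma_i(x)$ and $\Gamma_{i+1}(x)$ respectively, where these numbers depend only on $i$. The adjacency matrix $A$ then has distinct eigenvalues $k=\theta_0>\theta_1>\dots>\theta_D$, and $\lambda_1=1-\theta_1/k$.

Call a nonempty set $S$ with $|S|\leq v/2$ a {\it witness} if
\begin{equation}\label{wit}
E[S,S^c]\leq(k-\theta_1)|S|,
\end{equation}
or equivalently if $S$ induces a subgraph of average valency at least $\theta_1$. By definition, $h_G\leq\lambda_1$ exactly when a witness exists, and in that case we say, as in \cite{kmq}, that $G$ is {\it OK}.

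Complete graphs are OK because $\theta_1=-1$. Diameter 2 is the subject of Section \ref{srg}, and {\it outside that section we assume $D\geq3$} for all distance-regular graphs under discussion. Two vertices at distance 3 have disjoint closed neighborhoods, so this assumption gives $v>2k$.

Put $[i]_b=1+b+\dots+b^{i-1}$. A graph with classical parameters $(D,b,\alpha,\beta)$ has the eigenvalues
\begin{equation}\label{class}
\frac{b_i}{b^{\,i}}-[i]_b\qquad(0\leq i\leq D),
\end{equation}
where $b_i=([D]_b-[i]_b)(\beta-\alpha[i]_b)$ is the usual intersection number \cite[Cor.~8.4.2]{bcn}.

\section{Infinite families}\label{fam}

\begin{lemma}\label{half}
If $G$ is $k$-regular on $v>2k$ vertices, then $h_G\leq\frac12$. In particular, $G$ is OK if in addition $\theta_1\leq k/2$.
\end{lemma}

\pf Let $s=\lfloor v/2\rfloor$, and choose a set $S$ of $s$ vertices spanning as many edges as possible. We show that $E[S,S^c]\leq ks/2$. Let $x\in S$ have the fewest neighbors in $S$, say $d$. If $d\geq k/2$ we are done, so let $d<k/2$.

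Each $y\notin S$ has at most $d$ neighbors in $S\setminus\{x\}$, since otherwise exchanging $x$ for $y$ would gain edges. As $x$ has $k-d$ neighbors outside $S$,
\[
E[S,S^c]\leq d(v-s)+(k-d)=d(v-s-1)+k.
\]
If $v=2s$, then $s\geq k+1$ and $d\leq\frac{k-1}{2}$, so the right side is at most $\frac{ks}{2}-\frac{s-k-1}{2}\leq\frac{ks}2$. If $v=2s+1$, then $s\geq k$ and $k$ is even. Hence $d\leq\frac k2-1$, and the right side is at most $\frac{ks}{2}-(s-k)\leq\frac{ks}2$. \qed

\begin{lemma}\label{tern}
If $\theta_1$ has an eigenvector $f$ with entries in $\{0,1,-1\}$, then $G$ is OK.
\end{lemma}

\pf The entries of $f$ sum to zero, so $S=\{x:f(x)=1\}$ is nonempty and $|S|\leq v/2$. Every $x\in S$ has at least $\sum_{y\sim x}f(y)=\theta_1$ neighbors in $S$. \qed

\begin{proposition}
The graphs in Theorem \ref{main}(a) are OK.
\end{proposition}

\pf The halved, folded and folded halved cubes are Cayley graphs of groups $\mathbb Z_2^m$. The Doob graphs are Cayley graphs of groups $\mathbb Z_4^m$, because this is true of their factors, $K_4$ and the Shrikhande graph. In each case the characters form a basis of eigenvectors and take values in $\{\pm1,\pm i\}$. Lemma \ref{tern} applies to the real part of a character belonging to $\theta_1$.

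The other four families, with their values of $\theta_1$ from \cite[Sections 9.1--9.2]{bcn}, are as follows. For a subset $x$, let $x_j=1$ if $j\in x$ and $x_j=0$ otherwise.
\begin{enumerate}
\item $H(d,q)$ has the words of length $d$ on $q$ letters as vertices, and $\theta_1=(d-1)(q-1)-1$. Let $f(x)$ be $1$ if $x$ begins with the letter 1, $-1$ if it begins with 2, and $0$ otherwise.
\item $J(n,e)$ has the $e$-subsets of an $n$-set as vertices, and $\theta_1=(e-1)(n-e-1)-1$. Let $f(x)=x_1-x_2$.
\item The odd graph has the $(k-1)$-subsets of a $(2k-1)$-set as vertices, adjacent when disjoint, and $\theta_1=k-2$. Let $f(x)=(x_1-x_2)(x_3-x_4)$.
\item The doubled odd graph has the $(k-1)$-subsets and $k$-subsets of a $(2k-1)$-set as vertices, adjacent under inclusion, and $\theta_1=k-1$. Let $f(x)=x_1-x_2$.
\end{enumerate}
Suppose $f(x)=\pm1$. In the four cases, $x$ has respectively $(d-1)(q-1)$, $(e-1)(n-e-1)$, $k-2$ and $k-1$ neighbors with the same value, and $1$, $1$, $0$ and $0$ neighbors with the opposite value. Thus $(Af)(x)=\theta_1f(x)$. If $f(x)=0$, then $x$ is fixed by an automorphism that negates $f$, so $(Af)(x)=0$. This automorphism is the transposition $(1\,2)$, acting on the first letter in case 1, or possibly $(3\,4)$ in case 3. Lemma \ref{tern} now applies. \qed

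\begin{proposition}
The graphs in Theorem \ref{main}(b) and (c) have $\theta_1\leq k/2$, and so are OK.
\end{proposition}

\pf Except for the Hermitian forms graphs, all graphs in (b) have classical parameters with $b\geq2$ (see \cite[Section 3.1]{dkt}). For $i\geq1$ the eigenvalue (\ref{class}) is then at most $b_i/2\leq k/2$. The Hermitian forms graphs have parameters $(D,-r,-r-1,-(-r)^D-1)$ with $r\geq2$. Here (\ref{class}) equals $\frac{(-r)^{2D-i}-1}{r+1}$, so $\theta_1=\frac{r^{2D-2}-1}{r+1}\leq k/r^2$.

The doubled Grassmann graph on the $t$- and $(t+1)$-subspaces of $\mathbb F_q^{2t+1}$ has $k=q[t]_q+1$. Moreover $A^2-kI$ is the adjacency matrix of two copies of $J_q(2t+1,t)$, whose second eigenvalue is $q^2[t-1]_q[t]_q-1$ \cite[Thm.~9.3.3]{bcn}. Adding $k$ gives $\theta_1^2=q[t]_q^2$, so $\theta_1<k/\sqrt q\leq k/2$ for $q\geq4$.

The incidence graphs of $GQ(q,q)$ and $GH(q,q)$ have $k=q+1$, with $\theta_1=\sqrt{2q}$ and $\theta_1=\sqrt{3q}$ respectively \cite[Section 6.5]{bcn}. These values are at most $k/2$ once $q\geq6$ and $q\geq10$ respectively. \qed

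\noindent{\bf Remark:} For the Hamming, odd and doubled odd graphs, the set where $f=1$ is, up to relabeling, the one used in \cite{kmq}.

\section{Strongly regular graphs}\label{srg}

The next lemma will serve for antipodal graphs as well. The count in its proof is standard (compare \cite[Lemma 2]{kp}).

\begin{lemma}\label{quad}
If $G$ is distance-regular with $D\geq2$ and $\theta_1^2\leq(a_1-c_2)\theta_1+k$, then $\theta_1\leq k/2$.
\end{lemma}

\pf Take nonadjacent vertices $y,z\in\Gamma_1(x)$. Each has $a_1$ neighbors among the other $k-2$ vertices of $\Gamma_1(x)$, and they share at most $c_2-1$ of these. So $2a_1-(c_2-1)\leq k-2$, and since $c_2\geq1$ this gives $a_1-c_2\leq\frac k2-2$. If $\theta_1>k/2$, the hypothesis would give $\theta_1\leq a_1-c_2+k/\theta_1<k/2$, which is absurd. \qed

\begin{proposition}
Distance-regular graphs of diameter $2$ are OK.
\end{proposition}

\pf The eigenvalues $\theta_1\geq0$ and $\theta_2\leq-1$ are the roots of $t^2-(a_1-c_2)t-(k-c_2)$ \cite[Thm.~1.3.1]{bcn}. Lemma \ref{quad} therefore gives $\theta_1\leq k/2$, and Lemma \ref{half} applies if $v>2k$. If $v\leq2k$, then $\Gamma_2(x)$, a set also used in \cite{kmq}, is a witness. Indeed it has $v-k-1<v/2$ vertices and induces a subgraph of valency $k-c_2=-\theta_1\theta_2\geq\theta_1$. \qed

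\section{Graphs with diameter 3}\label{three}

A distance-regular graph of diameter 3 is {\it Shilla} if $\theta_1=a_3$.

\begin{proposition}
Bipartite, antipodal and Shilla distance-regular graphs of diameter $3$ have $\theta_1\leq k/2$, and so are OK.
\end{proposition}

\pf In the bipartite case $\theta_1=\sqrt{k-c_2}$ \cite[p.~432]{bcn}, and $\sqrt{k-1}\leq k/2$. In the antipodal case $\theta_1$ is a root of $t^2-(a_1-c_2)t-k$ \cite[p.~431]{bcn}, so Lemma \ref{quad} applies. A Shilla graph has $k=a_3(a_3-a_1)$ \cite[Thm.~7]{kp}, so $\theta_1=a_3$ is a proper divisor of $k$. \qed

\section{Graphs with small valency}\label{small}

The distance-regular graphs with $k\in\{3,4\}$ and $D\geq3$ are listed in \cite[Thm.~7.5.1]{bcn} and \cite{bk}. Nine of them have $\theta_1\leq k/2$ and fall under Lemma \ref{half}. These are the 3-cube, the 4-cube, $K_{5,5}$ minus a perfect matching, the line graph of the Petersen graph, the odd graph $O_4$, the nonincidence graph of $PG(2,2)$, and the incidence graphs of $PG(2,2)$, $PG(2,3)$ and $AG(2,4)$ minus a parallel class. Two more are doubled odd graphs, one being the Desargues graph, and two are excluded in Theorem \ref{main}(f). The remaining ten appear below, with the data of a witness. Every row satisfies (\ref{wit}).

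\begin{center}
\begin{tabular}{l|c|c|c|c|c}
graph & $k$ & $v$ & $\theta_1$ & $|S|$ & $E[S,S^c]\leq$\\ \hline
Pappus graph & 3 & 18 & $\sqrt3$ & 6 & 6\\
Coxeter graph & 3 & 28 & 2 & 7 & 7\\
Tutte's 8-cage & 3 & 30 & 2 & 8 & 8\\
dodecahedron & 3 & 20 & $\sqrt5$ & 8 & 6\\
Biggs--Smith graph & 3 & 102 & $(1+\sqrt{17})/2$ & 51 & 17\\
Foster graph & 3 & 90 & $\sqrt6$ & 45 & 23\\
Tutte's 12-cage & 3 & 126 & $\sqrt6$ & 63 & 34\\
flag graph of $PG(2,2)$ & 4 & 21 & $1+\sqrt2$ & 9 & 12\\
flag graph of $GQ(2,2)$ & 4 & 45 & 3 & 16 & 16\\
incidence graph of $GQ(3,3)$ & 4 & 80 & $\sqrt6$ & $\leq32$ & $\frac32|S|$
\end{tabular}
\end{center}

It remains to describe the sets. Those for the first three graphs, the Biggs--Smith graph and the flag graph of $GQ(2,2)$ are taken from \cite{kmq}, and the last is a simplified form of the one given there.

\begin{itemize}
\item For the first three graphs take a shortest cycle. For the dodecahedron take two adjacent faces, which have 8 vertices and span 9 edges.

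\item The Biggs--Smith graph has six classes of 17 vertices, one at each vertex of a tree shaped like the letter H. The edges between different classes are perfect matchings along the edges of this tree \cite[p.~405]{bcn}. Take the three classes on one side of the crossbar.

\item The Foster graph and the 12-cage have the LCF codes \cite{mw}
\begin{gather*}
[17,-9,37,-37,9,-17]^{15},\\
[17,27,-13,-59,-35,35,-11,13,-53,53,-27,21,57,11,-21,-57,59,-17]^7.
\end{gather*}
Here $[\ell_0,\dots,\ell_{p-1}]^{v/p}$ is the graph on $\mathbb Z_v$ in which $j$ is adjacent to $j\pm1$ and to $j+\ell_{j\bmod p}$. Let $S$ be a uniformly random arc of $v/2$ consecutive vertices. An edge $\{j,j+\ell\}$ with $|\ell|\leq v/2$ is cut with probability $2|\ell|/v$. The $v$ cycle edges therefore contribute 2 to the expectation of $E[S,S^c]$, and the $v/2$ chords contribute the mean of the $|\ell_j|$. This mean is $21$ for the first code and $293/9<33$ for the second, so some arc cuts at most 23 and 34 edges respectively.

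\item The two flag graphs are the line graphs of the Heawood graph and the 8-cage, which are cubic of girth $g=6$ and $g=8$. In the cubic graph, exactly $2g$ edges meet a given $g$-cycle. In the line graph they form a set spanning $g$ edge-disjoint triangles, so at most $8g-6g=2g$ edges leave it. Take this set when $g=8$, and its complement when $g=6$.

\item The incidence graph of $GQ(3,3)$ has intersection array $\{4,3,3,3;1,1,1,4\}$, so the ball of radius 2 about a vertex $x$ is a tree with 17 vertices. Add any three vertices of $\Gamma_4(x)$, together with their $t\leq12$ neighbors, which all lie in $\Gamma_3(x)$. The resulting set has $20+t\leq32$ vertices and spans $16+t+12$ edges. Its average valency is $2+\frac{16}{20+t}\geq\frac52$, as required.
\end{itemize}

This proves part (f), and with it Theorem \ref{main}. \qed

\end{document}
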